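# A short proof of the generation theorem for Cox rings of nef anticanonical rational surfaces, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artebani and Pérez Garbayo listed the possible degrees of minimal generators of the Cox ring of a rational surface with nef anticanonical class, when this ring is finitely generated. We give a short proof that treats weak del Pezzo surfaces and elliptic surfaces of every index together. Its main step shows that an unexpected generator in an ample degree would force all reducible curves of that degree through one point. We also show that the original list is incomplete for some elliptic surfaces whose multiple fibre is reducible. We prove the original statement in every other case, and a corrected statement in that one.

## 1. Introduction

Throughout, $X$ is a smooth complex projective rational surface such that $A:=-K_X$ is nef and the Cox ring
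$$R(X)=\bigoplus_{D\in \operatorname{Pic}X}H^0(D)$$
is finitely generated. By [AL, Theorem 5.3] there are two possibilities.

- $A^2>0$, and $X$ is a weak del Pezzo surface. Every such surface has a finitely generated Cox ring.
- $A^2=0$, and $X$ is *elliptic of index $m\ge1$*: the members of $|mA|$ are the fibres of an elliptic fibration. If $m\ge2$, then $|A|$ consists of a single divisor $F$, and $mF$ is the unique multiple fibre (see [CD, §2]).

For $D\neq0$, let $V_D\subseteq H^0(D)$ be the span of the products of two homogeneous elements of nonzero degree. Call $D$ *necessary* if $V_D\ne H^0(D)$. The necessary classes are exactly the degrees occurring in any minimal homogeneous generating set of $R(X)$. Let $\mathcal H(X)$ be the Hilbert basis of the nef cone, that is, the set of nonzero nef classes that are not sums of two nonzero nef classes.

**Theorem.** *Every necessary class is one of the following:*

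1. *the class of a negative curve;*
2. *an element of $\mathcal H(X)$;*
3. *an ample class $\alpha A+E$, where $X$ is elliptic of index $m$, $E$ is a $(-1)$-curve and $2\le\alpha<m$;*
4. *only if $X$ is elliptic of index $m\geq 2$ and $F$ is reducible: a class $bA+H$ orthogonal to a component of $F$, where $H\in\mathcal H(X)$ and $1\le b<m$.*

### Previous results

Batyrev and Popov [BP] found generators for del Pezzo surfaces. Derenthal [De] gave a recursive description of their degrees for weak del Pezzo surfaces with $A^2\ge2$. Artebani, Garbagnati and Laface [AGL] treated index $1$, using the Miranda–Persson classification [MP].

The general statement is the main theorem of Artebani and Pérez Garbayo [AP], which asserts that (1)–(3) always suffice. Theirs is the only general proof I know. It applies two Koszul lemmas through a case analysis of triples of nef divisors and of the types of elements of $\mathcal H(X)$. It also uses Harbourne's theorem [Ha], the classification [MP] and the Batyrev–Popov theorem, and it leaves index $1$ to [AGL].

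### What is new

**A simpler proof.** None of the ingredients just listed is used here. Beyond the standard facts in §2, we need only Riemann–Roch, the Hodge index theorem and Kawamata–Viehweg vanishing. The new idea is in Step 4 of the proof: counting vanishing orders on one $(-1)$-curve identifies $V_D$ with the space of sections vanishing at one point. It then suffices to find a single product that does not vanish there.

**A correction.** Unless $X$ has a reducible multiple fibre, case (4) is empty and the Theorem is exactly the statement of [AP]. When the multiple fibre is reducible, that statement is false in general: §4 gives a counterexample for every $m\ge2$. The gap is in the proof of [AP, Proposition 2.5], which assumes that nef classes have no smooth rational fixed components. The components of a reducible $F$ are such curves for $|A|$.

The decomposition $D=aA+N$ and the restriction to a $(-1)$-curve come from [BP] and [De]. Lemma 3 is a known special case of [Ha, Theorem III.1] and its proof. Lemma 4 is the restriction argument used in [BP], [De] and [AP, Proposition 2.5]. We prove both lemmas below.

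## 2. Preliminaries

We use three groups of standard facts.

**Negative curves.** The Picard number is $\rho=10-A^2$, and $M^2\equiv A\cdot M \pmod 2$ for every class $M$. By adjunction, a negative curve $C$ is a $(-1)$-curve, with $A\cdot C=1$, or a $(-2)$-curve, with $A\cdot C=0$. We write $x_C$ for its defining section. If $\rho\le2$, then $X$ is $\mathbb P^2$ or a Hirzebruch surface. If $\rho\ge3$, then $X$ contains a $(-1)$-curve, and the effective cone is spanned by finitely many negative curves [AL, Proposition 1.1]. Nefness and ampleness can then be tested on negative curves.

**Contractions.** Let $X\to Y$ contract a $(-1)$-curve $E$. The pullback $A+E$ of $-K_Y$ is nef with square $A^2+1$, so $Y$ is weak del Pezzo. Pullback identifies $\operatorname{Pic}Y$ with $E^\perp$ and preserves sections and nefness. It maps $\mathcal H(Y)$ into $\mathcal H(X)$, because nef summands of a class in $E^\perp$ lie in $E^\perp$.

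**An anticanonical curve.** Fix $F\in|A|$, with defining section $f$, as follows. If $A^2>0$ or $m=1$, take a general member, which is a smooth curve of genus one (see [Do, §8.3] for $A^2>0$). If $m\ge2$, take the unique member. A multiple fibre has type ${}_mI_r$ [BHPV, V.7], so $F$ is then a smooth curve of genus one, a rational curve with one node, or a cycle of $(-2)$-curves. In all cases a $(-1)$-curve meets $F$ transversally at a single point, which is smooth on $F$.

**Lemma 1.** *Let $L$ be a line bundle on $F$ of total degree $d$, with nonnegative degree on each component. If $d=1$, then $h^0(L)=1$ and $L\cong\mathcal O_F(q)$ for a unique smooth point $q$. If $d\ge2$, then $L$ is globally generated.*

*Proof.* Let $d=1$. For integral $F$ this is Riemann–Roch. On a cycle, $L$ is trivial on the chain of components of degree zero. A constant on this chain prescribes the values of a linear form at the two nodes of the remaining component, so it extends uniquely. Thus $h^0(L)=1$, and a nonzero section vanishes at just one point, which is smooth.

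If $d\ge2$, choose general points $q_1,\dots,q_{d-1}$ on suitable components and write $L\cong\mathcal O_F(q_1+\dots+q_{d-1}+q)$ by the first case. By uniqueness, the map $q_1\mapsto q$ is injective when the other points are fixed. So this divisor can be chosen to avoid any given point. ∎

**Lemma 2.**

(a) *If $A^2>0$ and $M\ne0$ is nef, then $A\cdot M\ge2$, unless $A^2=1$ and $M=A$.*

(b) *If $N$ is nef and orthogonal to a $(-1)$-curve $E$, then $N=0$, or $A^2=0$ and $N=A+E$, or $A\cdot N\ge2$.*

(c) *If $\rho\ge3$, every nef class can be written as $aA+N$, where $a\ge0$ is an integer and $N$ is nef and orthogonal to a $(-1)$-curve $E$.*

*Proof.* (a) By the Hodge index theorem, $A\cdot M>0$ and $(A\cdot M)^2\ge A^2M^2$, with equality only for proportional classes. If $A\cdot M=1$, then $M^2$ is odd, so $A^2=M^2=1$ and $M=A$.

(b) Contract $E$ and apply (a).

(c) Given a nef class $M$, choose a $(-1)$-curve $E$ minimizing $a=M\cdot E$. Then $N=M-aA$ is nonnegative on every negative curve, and $N\cdot E=0$. ∎

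**Lemma 3.** *Let $M$ be nef.*

(a) *If $M^2>0$, then $H^0(M)\to H^0(M|_F)$ is surjective.*

(b) *If $A\cdot M=1$, then $|M|$ has exactly one base point $q$ on $F$, and $M|_F\cong\mathcal O_F(q)$.*

(c) *If $A\cdot M\ge2$, then $|M|$ is base point free.*

*Proof.* (a) We have $H^1(M-F)=H^1(K_X+M)=0$ by Kawamata–Viehweg vanishing.

(b) The number $M^2$ is odd, hence positive. Apply (a) and Lemma 1.

(c) Use induction on $\rho$. For $\rho\le2$ the surface is toric, and all nef classes are base point free. Otherwise write $M=aA+N$ as in Lemma 2(c). Since $A\cdot M\ge2$, Lemma 2(b) gives $N=0$ or $A\cdot N\ge2$. Contracting $E$, we see by induction that $|N|$ is base point free. This settles $a=0$. If $a\ge1$, then $M^2>0$, and the sections in $f^aH^0(N)$ show that all base points of $|M|$ lie on $F$. There are none, by (a) and Lemma 1. ∎

**Lemma 4.** *Let $C$ be a negative curve, and let $D=M_1+\dots+M_r$ with $r\ge2$ and all $M_i\ne0$. Suppose that each $|M_i|$ has no base point on $C$ and that $M_i\cdot C\le1$. Then $D$ is not necessary.*

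*Proof.* A base point free space of sections of $\mathcal O_{\mathbb P^1}$ or $\mathcal O_{\mathbb P^1}(1)$ is the whole space. Hence products of sections of the $M_i$ span $H^0(D|_C)$. The kernel of restriction to $C$ is $x_CH^0(D-C)$. It lies in $V_D$, because $D\cdot C\geq 0$ implies $D\ne C$. ∎

## 3. Proof of the Theorem

We use induction on $\rho$. The Cox ring of $\mathbb P^2$ is generated in the class of a line. That of $\mathbb F_e$ is generated in the classes $\varphi$, $\sigma$ and $\sigma+e\varphi$, where $\varphi$ is a fibre and $\sigma$ is a section with $\sigma^2=-e$. These classes are of type (1) or (2).

Let $\rho\ge3$ and let $D$ be necessary. If $D\cdot C<0$ for a negative curve $C$, then $H^0(D)=x_CH^0(D-C)$, so $D=C$. Otherwise $D$ is nef, and Lemma 2(c) gives
$$D=aA+N,\qquad N\text{ nef},\qquad N\cdot E=0 .$$
If $a=0$, then $D$ is a necessary nef class on the weak del Pezzo surface obtained by contracting $E$. So $D\in\mathcal H(X)$ by induction. From now on $a\ge1$.

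### Step 1. If $D=A$, then $D$ is of type (2)

Suppose $A=N_1+N_2$ with $N_1,N_2$ nonzero and nef, say $N_1\cdot E=1$ and $N_2\cdot E=0$. We have $N_2\ne A+E$, since $-E$ is not nef. Lemma 2(b) gives $A^2\ge A\cdot N_2\ge2$, and then Lemma 2(a) gives $A\cdot N_1\ge2$. So both $|N_i|$ are base point free, contradicting Lemma 4.

The inequality $A^2\geq 2$ also shows that $A\in\mathcal H(X)$ whenever $A^2=0$.

From now on $D\ne A$. Lemma 4, applied to $D=A+\dots+A+N$ with $N$ omitted if it is zero, gives:

> $(*)$ On every negative curve orthogonal to $N$, one of $|A|$ and $|N|$ has a base point.

### Step 2. If $D$ is not ample, then it is of type (4)

Take a negative curve $C$ with $D\cdot C=0$. Then $A\cdot C=N\cdot C=0$.

Suppose $C\not\subset F$, so that $C\cap F=\emptyset$. By Lemmas 2(b) and 3(c), either $|N|$ is base point free or it contains $F+E$, which is then disjoint from $C$. Both contradict $(*)$. Hence $C\subset F$, so $F$ is reducible and $m\ge2$.

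If $N=0$, then $a\geq2$. Since $D$ is necessary, $|aA|$ contains an integral curve. This curve lies in a fibre, so $a\le m$. Thus $D=(a-1)A+A$ is of type (4).

Let $N\ne0$. By Lemma 3, a nef class $M$ with $A\cdot M\ge1$ has a section that is not identically zero on $C$. If $M\cdot C=0$, this section vanishes nowhere on $C$. The class $mA$ also has such a section. Moreover, $A$ is positive on $N$ and on its nonzero nef summands, by Lemma 2(b). So Lemma 4 rules out both decompositions
$$D=mA+\big((a-m)A+N\big)\quad\text{if }a\ge m,$$
$$D=(aA+N_1)+N_2\quad\text{if }N=N_1+N_2\text{ with }N_1,N_2\text{ nonzero and nef}.$$
Therefore $a<m$ and $N\in\mathcal H(X)$.

### Step 3. If $D$ is ample and $A\cdot N\le1$, then $D$ is of type (3)

Suppose $N=0$. Then $A$ is ample, and by $(*)$ the system $|A|$ has a base point on $E$. So $A^2=1$ by Lemma 3(c). As $h^0(A)\ge2$ and $A\cdot E=1$, some member of $|A|$ contains $E$. This is impossible, since $A$ is ample with $A^2=1$, so all members of $|A|$ are integral.

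By Lemma 2(b), therefore, $A^2=0$ and $D=\alpha A+E$ with $\alpha=a+1\ge2$.

Suppose $\alpha\ge m$. Then $D-mA$ has a section that is nonzero on $F$: take $x_E$ if $\alpha=m$, and use Lemma 3(b) otherwise. Multiply it by a section of $mA$ vanishing nowhere on $F$. The product spans the one-dimensional space $H^0(D|_F)$. The kernel of restriction to $F$ is $fH^0(D-A)\subseteq V_D$, so $D$ is not necessary. Hence $\alpha<m$.

### Step 4. The case where $D$ is ample and $A\cdot N\ge2$ does not occur

Here $|N|$ is base point free. By $(*)$, the point $p=E\cap F$ is a base point of $|A|$. Thus $A^2\le1$. Also $A|_F$ is nontrivial, since otherwise a nowhere vanishing section would lift to $X$, as $H^1(\mathcal O_X)=0$.

**(i) We have $V_D=\{s\in H^0(D): s(p)=0\}$.**

For $0\le j<a$, Lemma 3(c) gives $s_j\in H^0(jA+N)$ with $s_j(p)\ne0$. The products
$$f^as_0,\quad f^{a-1}s_1,\quad\dots,\quad fs_{a-1}$$
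lie in $V_D$, and their restrictions to $E$ vanish at $p$ to orders exactly $a,a-1,\dots,1$. So they span the sections of $D|_E=\mathcal O_{\mathbb P^1}(a)$ that vanish at $p$. Since also $x_EH^0(D-E)\subseteq V_D$, the space $V_D$ contains all sections vanishing at $p$. Equality holds because $V_D\ne H^0(D)$.

In particular:

> $(**)$ If $D=M+M'$ with $M,M'\ne0$, then $p$ is a base point of $|M|$ or of $|M'|$.

**(ii) The class $N$ comes from a del Pezzo surface of degree $1$ or $2$.**

Extend $E=E_1$ to a maximal set $E_1,\dots,E_k$ of pairwise disjoint $(-1)$-curves orthogonal to $N$. Statement (i) holds for each of the distinct points $p_i=E_i\cap F$. By Lemma 3(a), every section of $D|_F(-p)$ therefore vanishes at $p_2,\dots,p_k$. Since $D$ is ample and $A\cdot D\geq 2$, Lemma 1 applies to this line bundle and gives
$$k=1,\qquad\text{or}\qquad k=2=A\cdot D .$$

Contract the $E_i$ to get a weak del Pezzo surface $Z$, with anticanonical class $B=A+E_1+\dots+E_k$ and $\rho(Z)\geq 7$.

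The class $N$ is positive on every negative curve $G$ of $Z$. Otherwise the strict transform of $G$ would be a negative curve orthogonal to $N$. It cannot be a $(-2)$-curve, because $D$ is ample. If it were a $(-1)$-curve, then $G$ would miss the blown-up points, contradicting the maximality of the set of $E_i$.

Thus $N$ is ample on $Z$. Since $B\cdot G\le1$ for all negative curves $G$ of $Z$, the class $N-B$ is nef. It is orthogonal to $E$, so Lemma 2(b) applies to it.

- Let $k=2$. From $2=A\cdot D=aA^2+A\cdot N$ we get $A^2=0$ and $A\cdot(N-B)=0$. So $N=B$.
- Let $k=1$. Then $p$ is not a base point of $|B|$. Otherwise Lemma 3 would give $(A+E)|_F\cong\mathcal O_F(p)$, making $A|_F$ trivial. By $(**)$, the nef class $D-B=aA+(N-B)$ has a base point, so
$$aA^2+A\cdot(N-B)\le1 .$$
If $A^2=1$, this forces $N=B$. If $A^2=0$, then $A\cdot(N-B)=A\cdot N-1$ must equal $1$, so $N=2B$.

Hence $Z$ is a del Pezzo surface, and either $B^2=2$ and $N=B$, or $B^2=1$ and $N=2B$.

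**(iii) The contradiction.**

The surface $Z$ is a blow-up of $\mathbb P^2$ at seven or eight distinct points, so it contains pairwise disjoint $(-1)$-curves $G_1,\dots,G_7$. Put $G_i'=N-G_i$. In both cases $B\cdot N=2$ and $N^2=2N\cdot G_i$, so
$$B\cdot G_i'=1,\qquad G_i'\cdot G_j'=G_i\cdot G_j .$$
Each $G_i'$ is effective by Riemann–Roch, and integral because $B$ is ample. So the $G_i'$ are also pairwise disjoint $(-1)$-curves. (They are the images of the $G_i$ under the Geiser or Bertini involution.)

Each of the $k\le2$ points blown up by $X\to Z$ lies on at most one $G_i$ and at most one $G_i'$. This excludes at most four indices. We may therefore assume that $G_1,G_1',G_2,G_2'$ miss these points, and regard them as $(-1)$-curves on $X$ disjoint from $E$.

For $i=1,2$ we have
$$D=G_i+(aA+G_i'),\qquad p\notin G_i .$$
By $(**)$, the point $p$ is a base point of the nef class $aA+G_i'$. Lemma 3 gives $(aA+G_i')|_F\cong\mathcal O_F(p)$ for both $i$, so $G_1'|_F\cong G_2'|_F$. By Lemma 1, the disjoint curves $G_1'$ and $G_2'$ meet $F$ at the same point. This contradiction completes the proof. ∎

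## 4. Case (4) cannot be omitted

**Proposition.** *For every $m\ge2$ there is a rational elliptic surface $X$ of index $m$, with $A$ nef and $R(X)$ finitely generated, on which $mA$ is necessary. So is $\alpha A+E$, for every $(-1)$-curve $E$ and $2\le\alpha<m$. None of these classes is of type (1), (2) or (3).*

*Proof.* **Construction.** Blow up the three vertices of a triangle in $\mathbb P^2$, and then three alternate vertices of the resulting hexagon. This gives a toric surface $T$ with an anticanonical cycle of nine curves, whose self-intersections are $-1,-2,-2$ repeated three times.

Blow up smooth points $q_1,q_2,q_3$ of the cycle, one on each of its $(-1)$-curves, to obtain $X$. The strict transform $F\in|A|$ is a cycle of nine $(-2)$-curves. Hence $A$ is nef and $A^2=0$. Identifying the two cycles, we have
$$\tau:=A|_F\cong(-K_T)|_F(-q_1-q_2-q_3)\in\operatorname{Pic}^0F\cong\mathbb C^* .$$
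By Lemma 1, which concerns only the curve $F$, we can choose $q_3$ so that $\tau$ has order exactly $m$.

For $0<j<m$ we have $h^0(\tau^j)=h^1(\tau^j)=0$. The sequences
$$0\to\mathcal O_X((j-1)A)\to\mathcal O_X(jA)\to\tau^j\to0$$
give $h^0(jA)=1$ and $h^1(jA)=0$ for $0\le j<m$. For $j=m$ they show that $|mA|$ is a pencil with a member disjoint from $F$. So this pencil is base point free, and $X$ is elliptic of index $m$.

**Finite generation.** The nine components of $F$ are linearly independent, so they span $A^\perp$ over $\mathbb Q$. A class orthogonal to all of them is therefore a multiple $jA$. Intersecting with a $(-1)$-curve shows that $j\in\mathbb Z$.

If two $(-1)$-curves $E,E'$ meet the same component of $F$, then $E'=E+jA$, and squaring gives $j=0$. So $X$ has at most nine $(-1)$-curves. By [AL, Theorem 4.2], a smooth rational surface with anticanonical Iitaka dimension $1$ and finitely many $(-1)$-curves has a finitely generated Cox ring.

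**Necessity.** An integral curve $\Gamma\not\subset F$ with $A\cdot\Gamma=0$ is disjoint from $F$, so it has class $jA$. Here $j\ge m$, because $|jA|=\{jF\}$ for $0<j<m$. It follows that every member of $|mA|$ other than $mF$ is integral. Hence $V_{mA}=\mathbb Cf^m$, whereas $h^0(mA)=2$. So $mA$ is necessary.

Now let $D=\alpha A+E$ with $2\le\alpha<m$. Since $A\cdot D=1$, a non-integral member of $|D|$ has a component $\Gamma$ with $A\cdot\Gamma=0$. The class $D-jA=E-(j-\alpha)A$ is not effective for $j\ge m$, so $\Gamma\subset F$. A nonzero section of $D|_F$ vanishes at only one point, by Lemma 1. Therefore every element of $V_D$ vanishes on all of $F$. By Lemma 3(b), some section of $D$ does not, so $D$ is necessary.

All these classes are nef, are the sum of $A$ and a nonzero nef class, and are orthogonal to a component of $F$. These three properties exclude types (1), (2) and (3) respectively. ∎
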